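# A short proof of the curvature-concentration bound for the bending energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman, Maor and Padilla-Garza bounded the bending energy of an immersed planar domain from below by an $H^{-1}$ norm of its Gaussian curvature, including the curvature enclosed by holes. We give a short, elementary proof. The sharp constant comes from the fact that a path joining antipodal points of $S^3$ has length at least $\pi$. The rest is Green's formula and the coarea formula for a smooth test function. The proof applies to every extendable $H^2$ immersion. It therefore removes the additional regularity hypotheses of the original theorem and answers a question of its authors.

## 1. The theorem

We use the setting of [KMP]. Let
$$\Omega=D\setminus(\overline D_1\cup\dots\cup\overline D_m)\subset\mathbb R^2,\qquad m\ge0,$$
be a bounded, finitely connected Lipschitz domain with outer boundary $\partial D$ and holes $D_i$.

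**Immersions.** An *$H^2$ immersion* is a map $f\in H^2(\Omega;\mathbb R^3)$ whose metric $g=df^{T}df$ satisfies $g,g^{-1}\in L^\infty$. Thus $df$ and its traces take values in a compact set of matrices of rank two, and smooth functions of $df$ belong to $H^1\cap L^\infty$. This applies to the unit normal $N$. The Gaussian curvature $K\in L^1$ is given by
$$K\,d\mathrm{vol}=N\cdot(\partial_1N\times\partial_2N)\,dx,\qquad d\mathrm{vol}=\sqrt{\det g}\,dx .$$
We write $\|\cdot\|$ for the norm of $L^2(\Omega,g)$.

**Curves.** Call a smooth Jordan curve $C\subset\Omega$ *good* if the trace of $df$ belongs to $H^1(C)$. Almost every curve parallel and close to a given one is good. Let $U_C$ be the bounded component of $\mathbb R^2\setminus C$. Parametrize $C$ regularly and counterclockwise by $c:[0,1]\to C$, and put $t=df(c')/|df(c')|$. On a good curve, the Darboux frame $(t,N\times t,N)$ is an absolutely continuous loop in $SO(3)$. The total geodesic curvature and the length of the Gauss image are
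$$T(C)=\int_0^1 t'\cdot(N\times t)\,ds,\qquad L(C)=\int_0^1|N'|\,ds .$$

**Extendability.** The immersion is *extendable* if, along every $C^{1,1}$ Jordan curve in $\overline\Omega$, its Darboux frame lies in the nontrivial component of $H^{1/2}(S^1;SO(3))$. For continuous frames this means non-contractible in the usual sense [BN]. We use only the following part of the hypothesis:

> (E) The Darboux frame of every good curve is non-contractible in $SO(3)$.

**Curvature norms.** Choose a good curve $C_i$ that surrounds $D_i$ and no other hole. The curvature enclosed in that hole is
$$K_i=2\pi-T(C_i)-\int_{U_{C_i}\cap\Omega}K\,d\mathrm{vol}. \tag{1}$$
The proof of Lemma 2 shows that this does not depend on $C_i$.

Let $H^1_{\rm MC}$ consist of the functions in $H^1(\Omega)$ that vanish on $\partial D$ and are constant on each $\partial D_i$. Put
$$\langle K,\varphi\rangle=\int_\Omega\varphi K\,d\mathrm{vol}+\sum_iK_i\,\varphi|_{\partial D_i},$$
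$$\|K\|_{L^1_{\rm MC}}=\int_\Omega|K|\,d\mathrm{vol}+\sum_i|K_i|,\qquad 
\|K\|_{H^{-1}_{\rm MC}}=\sup_{\varphi}\frac{\langle K,\varphi\rangle}{\|d\varphi\|}.$$
The supremum runs over the nonzero $\varphi\in H^1_{\rm MC}$ for which the integral exists. When it is finite, the pairing extends continuously to all of $H^1_{\rm MC}$ with the same norm.

Finally, fix points $x_i\in D_i$ and collect all the curvature in one signed measure on $\mathbb R^2$:
$$\mu=\mathbf 1_\Omega K\,d\mathrm{vol}+\sum_iK_i\,\delta_{x_i}.$$

**Theorem.** *Let $f$ be an extendable $H^2$ immersion of $\Omega$, and let $M=\|K\|_{L^1_{\rm MC}}$. If $0<M<4\pi$, then*
$$\|dN\|^2\ \ge\ \frac{4\pi-M}{M}\,\|K\|^2_{H^{-1}_{\rm MC}}. \tag{2}$$
*The same statement holds with $M=\max\{\mu^+(\mathbb R^2),\mu^-(\mathbb R^2)\}$.*

The other values of $M$ are trivial. If $M=0$, all the curvature vanishes. If $M\ge4\pi$, the right side of (2) is nonpositive.

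## 2. Earlier work and what is new

Inequality (2), with $M=\|K\|_{L^1_{\rm MC}}$, is the main theorem of Kupferman, Maor and Padilla-Garza [KMP, Theorem 1.7]. They assume in addition that $f\in C^1$, or that $g\in W^{2,p}$ for some $p>1$. In Comment (d) after the theorem they leave open the case of a merely continuous metric. To our knowledge, theirs is the only previous proof.

Their work builds on Olbermann's estimates for cones [O]. Related $H^{-1}$ bounds for Jacobians of sphere-valued maps are due to Müller and Šverák [MS] and to Plotnikov and Toland [PT]. Those bounds do not account for curvature enclosed by holes.

Like [O] and [KMP], we apply an inequality for loops to level curves. We make three changes.

1. **The loop inequality is proved directly.** In [KMP], a framed loop is filled by an immersed disc using Smale–Hirsch theory. Weiner's winding-number inequality [W1] is then combined with the degree of the Gauss map, and a density theorem for framed loops in fractional Sobolev spaces handles low regularity. We replace all of this by computing the length of one explicit path in $S^3$.

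2. **No elliptic equation is solved.** In [KMP], the level curves are those of the solution of a floating-potential problem $-\Delta_gu=K$. We use an arbitrary smooth test function, as in the classical derivation of Sobolev inequalities from isoperimetric inequalities by Federer–Fleming and Maz'ya (see [M]).

3. **There is no reduction to smooth immersions or metrics.** Our level curves are smooth however rough $f$ is. The two approximation arguments of [KMP] and their $W^{2,p}$ elliptic estimates are not needed.

As a result, (2) holds without either additional hypothesis, even for discontinuous metrics. This answers the question above. The last sentence of the Theorem is a further improvement that the proof gives at no cost.

The inequality in Lemma 1 is not new. For Darboux frames it is [KMP, Theorem 1.8]. For immersed spherical curves, the form $L^2+T^2\ge4\pi^2$ is due to Weiner [W2]. It is also the two-level case of the isoholonomic inequality of quantum mechanics [HS]. We use none of these results.

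## 3. The proof

### An inequality for loops of frames

**Lemma 1.** *Let $(a,b,N):[0,1]\to SO(3)$ be an absolutely continuous, non-contractible loop. Put*
$$L=\int_0^1|N'|\,ds,\qquad A=2\pi-\int_0^1a'\cdot b\,ds .$$
*Then $L^2\ge|A|\,(4\pi-|A|)$.*

*Proof.* Lift the loop to an absolutely continuous path $q$ in the unit quaternions $S^3$, so that
$$(a,b,N)=(q\mathbf i\bar q,\ q\mathbf j\bar q,\ q\mathbf k\bar q).$$
Non-contractibility means that $q(1)=-q(0)$. Write $q'=\frac12q\xi$ with $\xi=\xi_1\mathbf i+\xi_2\mathbf j+\xi_3\mathbf k$. For a fixed $v\in\mathbb R^3$ we have $(qv\bar q)'=q(\xi\times v)\bar q$. Hence
$$|N'|^2=\xi_1^2+\xi_2^2,\qquad a'\cdot b=\xi_3 .$$

We now turn the frame about $N$ so that its twist becomes proportional to $|N'|$. Write $|N'|=L\rho$ with $\rho\ge0$ and $\int_0^1\rho=1$, taking $\rho=1$ if $L=0$. Let $S=\pm2\pi-A$, with either sign, and set
$$\theta(s)=\int_0^s(S\rho-\xi_3),\qquad p=q\,e^{\mathbf k\theta/2}.$$
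Then $\theta(0)=0$ and $\theta(1)\in\{0,-4\pi\}$. So $p$ has the same antipodal endpoints as $q$, and its length is at least $\pi$. On the other hand,
$$p'=\tfrac12\,q\,(\xi_1\mathbf i+\xi_2\mathbf j+S\rho\,\mathbf k)\,e^{\mathbf k\theta/2},
\qquad |p'|=\tfrac12\sqrt{L^2+S^2}\;\rho .$$
Therefore $L^2\ge4\pi^2-S^2=\pm4\pi A-A^2$ for both signs. ∎

### Gauss–Bonnet

The next lemma is the usual Gauss–Bonnet formula. We include its proof because $f$ is only in $H^2$.

**Lemma 2.** *Every good curve $C$ satisfies $2\pi-T(C)=\mu(U_C)$.*

*Proof.* Gram–Schmidt gives $df=(e_1\ e_2)P$, where $e_1,e_2\in H^1$ are orthonormal, $e_1\times e_2=N$, and $P$ is upper triangular with positive diagonal. Along $C$,
$$t=\cos\beta\,e_1+\sin\beta\,e_2,\qquad \beta=\arg(Pc').$$
The matrices $(1-r)P+rI$, $0\le r\le1$, are invertible. So $Pc'$ has the same winding number as $c'$, which is $1$ by the theorem of turning tangents. Since $t'\cdot(N\times t)=\beta'-e_1\cdot e_2'$, we obtain
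$$2\pi-T(C)=\int_Ce_1\cdot de_2 .$$

Extend $e_1,e_2$ arbitrarily to maps in $H^1(\mathbb R^2;\mathbb R^3)$, with no orthonormality required. Green's formula gives
$$2\pi-T(C)=\int_{U_C}J\,dx,\qquad J=\partial_1e_1\cdot\partial_2e_2-\partial_2e_1\cdot\partial_1e_2 . \tag{3}$$
(Green's formula holds here by density and the trace theorem. For smooth $e_1$, write the boundary term as $-\int_Ce_2\cdot de_1$ and approximate $e_2$. Then write it as $\int_Ce_1\cdot de_2$ and approximate $e_1$, using $e_2'\in L^2(C)$.)

In $\Omega$ we have $\partial_je_1\perp e_1$ and $\partial_je_2\perp e_2$, so only normal components contribute to $J$. These are $\partial_je_l\cdot N=-\partial_jN\cdot e_l$. Thus, in $\Omega$,
$$J=(\partial_1N\cdot e_1)(\partial_2N\cdot e_2)-(\partial_2N\cdot e_1)(\partial_1N\cdot e_2)=K\sqrt{\det g}.$$
Comparing (3) for $C=C_i$ with (1) now gives $\int_{D_i}J\,dx=K_i$. Each hole lies entirely inside or entirely outside $C$, so the integral in (3) equals $\mu(U_C)$. ∎

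### Proof of the Theorem

For either choice of $M$, every Borel set $U$ satisfies $|\mu(U)|\le M$. Let $C$ be a good curve and let $A=\mu(U_C)$. By (E) and the two lemmas,
$$L(C)^2\ge4\pi|A|-A^2\ge\Big(\frac{4\pi}M-1\Big)A^2 .$$
That is,
$$|\mu(U_C)|\le\Lambda\,L(C),\qquad \Lambda=\sqrt{\frac{M}{4\pi-M}}. \tag{4}$$
To prove (2), we must show that
$$|\langle K,\varphi\rangle|\le\Lambda\,\|dN\|\,\|d\varphi\| . \tag{5}$$

**Smooth test functions.** Let $\varphi\in C_c^\infty(D)$ be constant near each $\overline D_i$. Put $E_\lambda=\{\varphi>\lambda\}$ for $\lambda>0$ and $E_\lambda=\{\varphi<\lambda\}$ for $\lambda<0$. These sets are bounded, and Fubini's theorem gives
$$\langle K,\varphi\rangle=\int\varphi\,d\mu=\int_{\mathbb R}\operatorname{sgn}(\lambda)\,\mu(E_\lambda)\,d\lambda . \tag{6}$$

By Sard's theorem, almost every $\lambda$ is a regular value. For such $\lambda$, the set $\{\varphi=\lambda\}$ is a finite disjoint union of smooth Jordan curves $C\subset\Omega$. For almost every $\lambda$ these curves are good, and
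$$L(C)=\int_C|dN(\tau)|\,d\mathcal H^1,\qquad \tau=\frac{\nabla^\perp\varphi}{|\nabla\varphi|},\quad \nabla^\perp\varphi=(-\partial_2\varphi,\partial_1\varphi).$$
Indeed, an $H^1$ function is $H^1$ on almost every coordinate line, with derivative given by the corresponding partial derivative. Apply this in countably many charts that cover $\{d\varphi\ne0\}$ and have $\varphi$ as a coordinate.

Give each curve $C$ the sign $+$ or $-$ according as $E_\lambda$ adjoins it from the inside or the outside. Off the curves,
$$\mathbf 1_{E_\lambda}=\sum_C\pm\mathbf 1_{U_C},$$
because both sides have the same jumps and vanish near infinity. The curves are $\mu$-null, so (4) yields
$$|\mu(E_\lambda)|\le\sum_C|\mu(U_C)|\le\Lambda\int_{\{\varphi=\lambda\}}|dN(\tau)|\,d\mathcal H^1 .$$

Insert this into (6) and apply the Euclidean coarea formula:
$$|\langle K,\varphi\rangle|\le\Lambda\int_\Omega|dN(\nabla^\perp\varphi)|\,dx
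\le\Lambda\int_\Omega|dN|_g\,|d\varphi|_g\,d\mathrm{vol}.$$
The last step uses the pointwise identity $|\nabla^\perp\varphi|_g=\sqrt{\det g}\,|d\varphi|_g$, which follows from the formula for the inverse of a $2\times2$ matrix. The Cauchy–Schwarz inequality now gives (5).

**General test functions.** Let $\varphi\in H^1_{\rm MC}$ be bounded. Choose a smooth test function $\chi$ as above with the same boundary values. Then $\varphi-\chi\in H^1_0(\Omega)\cap L^\infty$ is the limit, in $H^1$ and almost everywhere, of a uniformly bounded sequence $\psi_n\in C_c^\infty(\Omega)$. Apply (5) to $\chi+\psi_n$. Since $K\in L^1$, dominated convergence gives (5) for $\varphi$.

If $\varphi$ is unbounded, apply (5) to its truncations $\varphi_n$ at heights $\pm n$. They satisfy $\|d\varphi_n\|\le\|d\varphi\|$. Whenever $\int\varphi K\,d\mathrm{vol}$ exists, we also have $\langle K,\varphi_n\rangle\to\langle K,\varphi\rangle$, by monotone convergence of $(\varphi_nK)^\pm$. This proves (5) and the Theorem. ∎

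## 4. Remarks

These remarks are not needed for the proof.

**The curvatures are intrinsic.** In Lemma 2, the coframe $\eta^j=e_j\cdot df$ consists of the rows of $P$, and $P$ is determined by $P^TP=g$. The form $\omega=e_1\cdot de_2$ satisfies $d\eta^1=-\omega\wedge\eta^2$ and $d\eta^2=\omega\wedge\eta^1$, so it is the Levi-Civita connection form of $g$. We showed that $K\,d\mathrm{vol}=d\omega$ and $T(C)=2\pi-\int_C\omega$. Hence $K$ and the $K_i$ agree with the quantities computed from the metric, in particular when $g\in W^{2,p}$.

**The constant is attained.** Take the round cone with angle deficit $\alpha\in(0,2\pi)$, restricted to distances $r_0<r<R$ from its apex. Then $M=\alpha$. With $\ell=\log(R/r_0)$ and $\varphi=\log(R/r)$,
$$\|dN\|^2=\frac{\alpha(4\pi-\alpha)}{2\pi-\alpha}\,\ell,\qquad 
\|d\varphi\|^2=(2\pi-\alpha)\,\ell,\qquad 
\langle K,\varphi\rangle=\alpha\ell .$$
So equality holds in (5) and in (2).
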